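\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\def\ci{\mathrel{\perp\!\!\!\perp}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{open}{Open question}
\newenvironment{proof}{\begin{trivlist}\item[] \mbox{\it Proof. }}
{\hfill$\Box$ \end{trivlist}}

\title{Conditional independence structures over four random variables\\ with a strictly positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all conditional independence structures induced by four random variables with a strictly positive joint density. There are 5\,145 of them, in 331 permutational types, and the list is the same for finite and for arbitrary sample spaces. The structures are exactly the graphoids closed under 26 explicit implications, ten of which appear to be new. This solves the positive representability problem left open by \v{S}ime\v{c}ek in 2006. The proof does not use a computer.
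\end{abstract}

\section{Introduction}
We first state the problem and the answer, and then outline the contents.

\subsection{Motivation}
Graphical models are built on the notion of {\em conditional independence\/} (CI) \cite{Daw79,Pea88,Lau96}. Much of their theory assumes that the joint density is {\em strictly positive}. Under this assumption the CI relation is a graphoid, the Markov properties of an undirected graph coincide, and the Hammersley--Clifford theorem applies. One would therefore like to know all the laws that CI obeys under positivity.

For three variables the graphoid axioms are the whole answer. For four discrete variables with zero probabilities allowed, the CI structures were found in the 1990s by Mat\'{u}\v{s}, partly with Studen\'{y} \cite{MS95,Mat95,Mat99}. That classification does not say which structures survive when zeros are forbidden. \v{S}ime\v{c}ek \cite{Sim06} showed by computer that the number of surviving permutational types lies between 299 and 356, and left the remaining 57 types open.

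We show that the number is 331. Thus 32 of the undecided types have a positive representation and 25 have none. Our proofs of the implications need neither finite sample spaces nor finite entropies, so the classification covers all random vectors with a positive density, including continuous and mixed ones.

Six of the new implications have a common source. If $a$ and $b$ are independent given $c$, and $d$ is independent of $c$ given $a$ and $b$, then the conditional densities of $d$ are linked by linear equations. Positivity makes these equations valid on the whole product space. They can then be averaged against a product of marginal distributions instead of the true distribution, and the resulting identities force further independences. The other four concern Markov networks on the four-cycle.

\subsection{Structure of the paper}
Section~\ref{sec.prel} fixes the notation, and Section~\ref{sec.former} describes earlier work. Section~\ref{sec.impl} states the implications and gives counter-examples to some stronger versions of them. Section~\ref{sec.class} derives the classification. The implications are proved in Appendix~\ref{app.proofs}, the representing distributions are built in Appendix~\ref{app.constr}, and the permutational types are counted in Appendix~\ref{app.types}.

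\section{Preliminaries}\label{sec.prel}
The variables are indexed by a four-element set $N$, and $a,b,c,d$ always denote its elements in an arbitrary order. Unions are written by juxtaposition. Two sets of CI statements have the same {\em permutational type\/} if a permutation of $N$ maps one onto the other.

\subsection{Positive random vectors}
Let $\xi=[\xi_i]_{i\in N}$ be a random vector whose components take values in arbitrary measurable spaces, and let $\mu_i$ be the distribution of $\xi_i$. We call $\xi$ {\em positive\/} if it has a strictly positive density with respect to a product of $\sigma$-finite measures. For finite sample spaces this just means that every configuration has positive probability.

After division by the one-dimensional marginal densities we obtain a strictly positive density $r$ with respect to $\prod_i\mu_i$. Its marginal density for $S\subseteq N$ is denoted by $r_S$. It is positive and finite almost everywhere, and $r_i=r_\emptyset=1$. The symbol $\int_i$ means integration over the $i$-th coordinate with respect to $\mu_i$; for example $\int_i r_{ij}=1$. Equalities between functions are meant almost everywhere with respect to the product measure.

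\subsection{CI statements and graphoids}
For disjoint $X,Y,Z\subseteq N$ we write $X\ci Y\,|\,Z$ if $r_{XYZ}\,r_Z=r_{XZ}\,r_{YZ}$. Equivalently, the marginal density for $XYZ$, with respect to any dominating product measure, is the product of a function of $XZ$ and a function of $YZ$ \cite[\S\,3.1]{Lau96}.

All these statements are determined by the 24 {\em elementary\/} statements $i\ci j\,|\,K$, see \cite[Lemma~1]{Stu21}. We write these as $[ij|K]$, or $[ij]$ if $K=\emptyset$, and call $|K|$ the {\em order\/} of the statement. The {\em CI structure\/} induced by $\xi$ is the set of elementary statements valid for it. A {\em graphoid\/} is a set of elementary statements closed under the rule
\begin{itemize}
\item[(G)] if $[ik|jL]$ holds together with one of $[ij|L]$ and $[ij|kL]$, then all four statements $[ij|L]$, $[ij|kL]$, $[ik|L]$, $[ik|jL]$ hold.
\end{itemize}
These four statements together express $i\ci jk\,|\,L$. The next fact is well known.

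\begin{lemma}\rm\label{lem.graphoid}
The CI structure of a positive random vector is a graphoid.
\end{lemma}
\begin{proof}
Put $\kappa_S=r_{iS}/r_S$. The premises of (G) give either $\kappa_{jkL}=\kappa_{jL}=\kappa_L$ or $\kappa_{jkL}=\kappa_{jL}=\kappa_{kL}$. In both cases $\kappa_{jkL}$ depends neither on $j$ nor on $k$, in the second case by Fubini's theorem.
\end{proof}

\subsection{Patterns on three variables}
The {\em pattern\/} of a graphoid on a triple $ijk$ is the set of its statements which involve only $i,j,k$. By (G), the statement $[ij|k]$ together with any of $[ik]$, $[jk]$, $[ik|j]$, $[jk|i]$ makes one variable independent of the other two. Moreover, if $i\ci jk$ then $[jk]$ and $[jk|i]$ are equivalent. Hence there are 18 patterns:
\begin{itemize}
\item 8 {\em free\/} patterns, which are the subsets of $\{[ij],[ik],[jk]\}$;
\item 6 {\em Markov\/} patterns, of the form $\{[ij|k]\}$ or $\{[ij|k],[ij]\}$;
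\item 4 {\em split\/} patterns, namely three of the form $i\ci jk$ and the full one.
\end{itemize}
A pattern which is not free is determined by its statements of order 0 and any one of its statements of order 1. A given statement of order 0 belongs to 8 of the 18 patterns.

\subsection{Products and sign variables}
The {\em product\/} of two random vectors $\xi,\eta$ is the vector $[(\xi_i,\eta_i)]_{i\in N}$, where $\xi$ and $\eta$ are taken independent. Its CI structure is the intersection of the two CI structures, see \cite{Stu21}. Products preserve positivity and finiteness of sample spaces.

In the examples, the value of a variable $i$ is a sign $x_i\in\{-1,1\}$, or a pair of signs $(x_i,y_i)$, and densities are taken with respect to the uniform distribution. We put $x_T=\prod_{i\in T}x_i$ and $y_T=\prod_{i\in T}y_i$. Two families are used repeatedly.
\begin{itemize}
\item For $|T|\geq2$ the {\em parity distribution\/} $\pi_T$ has density $1+t\,x_T$, where $0<t<1$. It violates $[ij|K]$ if and only if $ij\subseteq T\subseteq ijK$.
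\item The {\em chain\/} $i_1$--$i_2$--\,\dots--$i_m$ has density $\prod_{n<m}(1+\frac12x_{i_n}x_{i_{n+1}})$. It is a Markov chain in which no two members are independent. Variables outside the chain are independent of everything else.
\end{itemize}

\section{Overview of related former results}\label{sec.former}
The results recalled here are not used in the proofs.

\subsection{Discrete variables}
Four discrete random variables induce 18\,478 CI structures \cite{MS95,Mat95,Mat99,Sim06}. Studen\'{y} \cite{Stu21} characterized them by the semi-graphoid axioms, five equivalences (E:1)--(E:5), and nineteen implications (I:1)--(I:19), which he derived from conditional Ingleton inequalities.

For positive distributions one has (G) in addition, and also a property found by Spohn \cite{Spo94}, which is (C:1)--(C:2) below. These conditions give \v{S}ime\v{c}ek's upper bound of 5\,547 structures in 356 types. His lower bound of 299 types comes from explicit distributions and their products \cite{Sim06}.

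\subsection{Gaussian and binary variables}
Ln\v{e}ni\v{c}ka and Mat\'{u}\v{s} \cite{LM07} found the 53 types induced by four regular Gaussian variables. Mat\'{u}\v{s} \cite{Mat18} constructed binary representations close to the uniform distribution by means of the Fourier transform; Appendix~\ref{app.complete} uses a vector-valued version of this device. Very recently, complete lists for four binary variables were obtained, both with and without zero probabilities \cite{Bin26}. The Gaussian and binary lists do not give the answer to our problem, even after closing them under intersection (Remark~\ref{rem.binary}).

\section{CI implications under positivity}\label{sec.impl}
This section lists the implications and shows that some of their premises cannot be dropped.

\subsection{Valid implications}
\begin{theorem}\label{thm.rules}
Every positive random vector over $N$ satisfies
$$
\begin{array}{lrcl}
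\mbox{\rm (A:1)} & [ab|c],\ [ac|d],\ [ad|b] &\Rightarrow& [ab],\\
\mbox{\rm (A:2)} & [ab|c],\ [bc|d],\ [cd|a],\ [ad|b] &\Rightarrow& [ab],\\
\mbox{\rm (A:3)} & [ab|c],\ [ab|d],\ [ac|d],\ [cd|b] &\Rightarrow& [ab],\\
\mbox{\rm (A:4)} & [ab|c],\ [ab|d],\ [cd],\ [cd|a] &\Rightarrow& [ab],\\
\mbox{\rm (A:5)} & [ab|c],\ [ad|b],\ [cd],\ [cd|a] &\Rightarrow& [ad],\\
\mbox{\rm (A:6)} & [ab|c],\ [ad|b],\ [cd],\ [cd|b] &\Rightarrow& [ad].
\end{array}
$$
If $[cd|ab]$ and $[ab|c]$ hold, then
$$
\begin{array}{lrcl}
\mbox{\rm (B:1)}^* & [cd|a],\ [cd|b] &\Rightarrow& [cd],\\
\mbox{\rm (B:2)}^* & [ad|c],\ [bd|c] &\Rightarrow& [cd],\\
\mbox{\rm (B:3)}^* & [ad|c],\ [ab] &\Rightarrow& [ad],\\
\mbox{\rm (B:4)}^* & [ad|c],\ [ab],\ [bd] &\Rightarrow& [cd],\\
\mbox{\rm (B:5)}^* & [ac|d],\ [cd|b] &\Rightarrow& [ac],\\
\mbox{\rm (B:6)} & [ac|d],\ [bd|c] &\Rightarrow& [ac],\\
\mbox{\rm (B:7)} & [ac|d],\ [ab] &\Rightarrow& [ac],\\
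\mbox{\rm (B:8)} & [ac|d],\ [bd] &\Rightarrow& [ac],\\
\mbox{\rm (B:9)} & [ac|d],\ [ab|d] &\Rightarrow& [ac],\\
\mbox{\rm (B:10)} & [ac|d],\ [bc|d] &\Rightarrow& [ac],\\
\mbox{\rm (B:11)}^* & [ab|d],\ [cd|b] &\Rightarrow& [ab],\\
\mbox{\rm (B:12)} & [ab|d],\ [cd] &\Rightarrow& [ab],\\
\mbox{\rm (B:13)} & [ab|d],\ [ab] &\Rightarrow& [ab|cd].
\end{array}
$$
If $[cd|ab]$ and $[ab|cd]$ hold, then
$$
\begin{array}{lrcl}
\mbox{\rm (C:1)} & [ab|c],\ [ab|d] &\Rightarrow& [ab],\\
\mbox{\rm (C:2)} & [ab|c],\ [ab] &\Rightarrow& [ab|d],\\
\mbox{\rm (C:3)}^* & [ab|c],\ [cd] &\Rightarrow& [cd|a],\\
\mbox{\rm (C:4)}^* & [ab|c],\ [ad] &\Rightarrow& [ad|c],\\
\mbox{\rm (C:5)}^* & [ad],\ [ac] &\Rightarrow& [ad|c],\\
\mbox{\rm (C:6)}^* & [ad],\ [ab] &\Rightarrow& [ad|b],\\
\mbox{\rm (C:7)} & [ad],\ [bc] &\Rightarrow& [ad|bc].
\end{array}
$$
\end{theorem}
\begin{proof}
See Appendix~\ref{app.proofs}.
\end{proof}

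\begin{remark}\rm
For finite sample spaces the implications without a star are known. Apart from Spohn's (C:1) and (C:2), they follow by (G) from the properties listed in \cite{Stu21}. In the order given, (A:1)--(A:6) follow from (E:1), (E:2), (I:9), (I:1), (I:7), (I:3), and (B:6)--(B:10) from (I:16), (I:15), (E:5), (I:14), (I:19). Likewise (B:12), (B:13), (C:7) follow from (E:4), (I:13), (E:3). The ten starred implications appear to be new, except that their Gaussian and binary special cases can be read off from \cite{LM07,Bin26}.
\end{remark}

\subsection{Counter-examples}
The following four distributions satisfy $[cd|ab]$ and $[ab|c]$. Indeed, each density has the form $r_{ac}\,r_{bc}\,\varphi$, where $r_{ac}$ and $r_{bc}$ are its first two factors and $\varphi$ is a function of $abd$ with $\int_d\varphi=1$.

The first example shows that $[ab]$ is needed in (B:3) and (B:4).

\begin{example}\rm\label{ex.1}
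For $s\in\{0,1\}$ put
$$
r=\left(1+\tfrac14x_{ac}+\tfrac s4y_{ac}\right)\left(1+\tfrac14x_{bc}+\tfrac14y_{bc}\right)\left(1+\tfrac1{32}y_bx_d-\tfrac12y_bx_{abd}\right).
$$
Then $r_{ab}=1+\frac1{16}(x_{ab}+s\,y_{ab})$, so $r_{bd}=1+\frac1{32}y_bx_d-\frac1{32}y_bx_d=1$. Further, $r_{acd}=r_{ac}\,(1+\frac1{128}y_cx_d)$ and $r_{ad}=1+\frac s{512}y_ax_d$. Thus $[bd]$ and $[ad|c]$ hold, $[cd]$ fails, and $[ad]$ holds if and only if $s=0$.
\end{example}

The second one shows that $[ad|c]$ is needed in (B:4).

\begin{example}\rm\label{ex.2}
Put $r=(1+\frac12x_{ac})(1+\frac12x_by_c)(1+\frac12x_{abd})$. Then $r_{abd}=1+\frac12x_{abd}$ and $r_{cd}=1+\frac18y_cx_{cd}$. Thus $[ab]$, $[ad]$ and $[bd]$ hold, while $[cd]$ fails.
\end{example}

The last two show that the second premises in (B:5)--(B:13) are needed.

\begin{example}\rm\label{ex.3}
Put $r=(1+\frac14x_{ac})(1+\frac45x_{bc})(1+\frac25x_{ad}+\frac12x_{bd})$. Then
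$$
r_{acd}=\left(1+\tfrac14x_{ac}\right)\left(1+\tfrac25x_{ad}+\tfrac25x_{cd}\right)=\left(1+\tfrac12x_{ad}\right)\left(1+\tfrac12x_{cd}\right).
$$
Thus $[ac|d]$ holds, while $[ac]$ and $[bc]$ fail.
\end{example}

\begin{example}\rm\label{ex.4}
Put
$$
r=\left(1+\tfrac12x_{ac}\right)\left(1+\tfrac12x_{bc}\right)\left(1+\tfrac12x_{ad}\right)\left(1+\tfrac12x_{bd}\right)\big/\left(1+\tfrac14x_{ab}\right).
$$
Then $[ab|d]$ holds by symmetry and $[ab]$ fails. The only valid statement of order 2 is $[cd|ab]$, since the other five pairs have non-zero coefficients in $\ln r$.
\end{example}

\section{CI structures of positive random vectors}\label{sec.class}
Call a set of elementary statements {\em admissible\/} if it is a graphoid closed under the implications of Theorem~\ref{thm.rules}. Our main result is the following.

\begin{theorem}\label{thm.main}
For a set $M$ of elementary statements over $N$, $|N|=4$, these conditions are equivalent:
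\begin{itemize}
\item[\rm (i)] $M$ is the CI structure of a positive random vector;
\item[\rm (ii)] $M$ is admissible;
\item[\rm (iii)] $M$ is the CI structure of a positive random vector with finite sample spaces.
\end{itemize}
There are exactly $5\,145$ such sets, and they form $331$ permutational types.
\end{theorem}

The {\em graph\/} of $M$ has vertex set $N$, and $ij$ is an edge if $[ij|N\setminus ij]\notin M$. We list the admissible sets graph by graph. A graph on four vertices is complete, or disconnected, or connected with a leaf, or a four-cycle, or a {\em diamond\/} (the complete graph minus one edge).

\subsection{The complete graph}
Here $M$ has no statement of order 2 and is the union of its four patterns. Let $H$ be the graph whose edges are the pairs $ij$ with $[ij]\notin M$.

If a triple is not a triangle of $H$, exactly two patterns are compatible with $H$, and one of them is free. In the other, every statement $[ij|k]$ concerns a non-edge $ij$ of $H$. If the triple is a triangle, its pattern is either empty or a single statement $[ij|k]$. In the latter case we say that the triangle {\em points at\/} the edge $ij$, and we draw an arrow from it to the other triple containing $ij$.

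\begin{proposition}\rm\label{prop.complete}
An admissible set with the complete graph satisfies:
\begin{itemize}
\item[(a)] Suppose that $cd$ is the only non-edge of $H$, that neither $abc$ nor $abd$ is free, and that at least one of them points at $ab$. Then $acd$ and $bcd$ are free.
\item[(b)] If $H$ is complete, the arrows form no cycle of length 3 or 4 and no configuration $T_4\to T_3\to T_2\rightleftarrows T_1$ on four distinct triples.
\end{itemize}
Exactly 1\,656 families of patterns satisfy (a) and (b).
\end{proposition}
\begin{proof}
In (a) we may assume $[ab|c]\in M$ and, after exchanging $a$ and $b$, that $abd$ carries $[ab|d]$ or $[ad|b]$. Then $[cd|a]$ and $[cd|b]$ are excluded by (A:4) in the first case, and by (A:5) and (A:6) in the second. The three configurations in (b) are the premises of (A:1), (A:2) and (A:3).

There are 41 triangle-free graphs $H$, each giving $2^4$ families, and 16 graphs with one triangle, each giving $4\cdot2^3$. For each of the 6 diamonds, the hypothesis of (a) holds for 5 of the 16 choices on the triangles, which gives $11\cdot4+5=49$ families. For complete $H$, condition (b) removes $32+6+24$ of the $4^4$ choices and leaves 194. The total is $656+512+294+194=1\,656$.
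\end{proof}

\subsection{Disconnected graphs and graphs with a leaf}
\begin{proposition}\rm\label{prop.leaf}
Let $M$ be a graphoid.
\begin{itemize}
\item[(a)] If its graph is disconnected, $M$ is determined by the components together with a non-split pattern on the three-element component, if there is one. This gives 66 possibilities in total.
\item[(b)] If its graph is connected and $d$ is a leaf adjacent to $c$, then $M$ is determined by its patterns $\alpha$ on $abc$ and $\beta$ on $abd$. They agree on $[ab]$, the pattern $\alpha$ is not split, and
$$
[ac]\Rightarrow[ad],\quad [bc]\Rightarrow[bd],\quad [ac|b]\Rightarrow[ad|b],\quad [bc|a]\Rightarrow[bd|a].
$$
This gives 18 possibilities for each star, 5 for each path, and 38 for each triangle with a pendant edge.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Let $N$ be partitioned into $X$ and $Y$ with no edge between them. Downward induction on $|K|$ with (G) gives $[ik|K]\in M$ for all $i\in X$, $k\in Y$ and all $K$. By (G) again, $[ij|L]$ and $[ij|kL]$ are equivalent for $i,j\in X$ and $k\in Y$, and similarly with $X$ and $Y$ exchanged. The count is $1+6+3+4\cdot14=66$.

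(b) From $[ad|bc]$ and $[bd|ac]$ we get $[ad|c]$ and $[bd|c]$. Applying (G) to these four statements gives the displayed implications. It also gives
$$
[ac|d]\Leftrightarrow[ac],\qquad [bc|d]\Leftrightarrow[bc],\qquad [ij|kd]\Leftrightarrow[ij|k]\ \mbox{ for } ijk=abc,
$$
and shows that the four statements on the pair $cd$ are equivalent, hence absent. Every remaining statement lies within $abc$ or $abd$. Since the graph is connected, $\alpha$ is not split.

The graph is a star if $[ab|c]\in\alpha$; then $\beta$ is arbitrary and determines $\alpha$. It is the path $a,b,c,d$ if $[ac|b]\in\alpha$. Three patterns $\beta$ contain $[ad|b]$ but not $[ab]$, and two of them allow $[ac]\in\alpha$, which gives $3+2$ possibilities. Finally let $\alpha$ be free. There are 6, 8 and 4 patterns $\beta$ containing none, one and both of $[ad]$ and $[bd]$, which gives $6+2\cdot8+4\cdot4=38$.
\end{proof}

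\subsection{The four-cycle}
\begin{proposition}\rm\label{prop.cycle}
Let $M$ be admissible, with $[ab|cd]$ and $[cd|ab]$ as its only statements of order 2. Then the rest of $M$ is one of the following 23 sets:
\begin{itemize}
\item[(a)] a single statement $[ac]$, $[bc]$, $[ad]$ or $[bd]$;
\item[(b)] a subset of $\{[ab],[cd]\}$;
\item[(c)] a non-empty subset of $\{[ab|c],[ab|d],[cd|a],[cd|b]\}$, with $[ab]$ added if it contains the first two statements, and $[cd]$ added if it contains the last two.
\end{itemize}
\end{proposition}
\begin{proof}
By (G), a statement of order 1 on an edge of the cycle implies the statement of order 2 on that edge. So only the four statements of order 1 named in (c) can occur.

Suppose $[ad]\in M$. Then (C:4)--(C:7) exclude $[ab|c]$, $[ac]$, $[ab]$ and $[bc]$, and (G) excludes $[ab|d]$. The symmetry exchanging $a$ with $d$ and $b$ with $c$ excludes the other candidates. This is case (a).

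Now suppose that $M$ has no statement on an edge. If it has no statement of order 1, we are in case (b). Otherwise we may assume $[ab|c]\in M$. Then $[ab]$ is equivalent to $[ab|d]$ by (C:1) and (C:2). By (C:3) and (C:1), $[cd]$ is equivalent to the conjunction of $[cd|a]$ and $[cd|b]$. This is case (c).
\end{proof}

\subsection{The diamond}
Let $[cd|ab]$ be the only statement of order 2. By (G), the statements $[ac|b]$, $[bc|a]$, $[ad|b]$ and $[bd|a]$ are absent. So each of the triples $abc$ and $abd$ is either free or Markov, with $[ab|c]$ or $[ab|d]$ respectively. Put
$$
O=\{\,[ab],\ [ad],\ [bd],\ [cd],\ [cd|a],\ [cd|b],\ [ad|c],\ [bd|c]\,\}.
$$

\begin{proposition}\rm\label{prop.diamond}
Up to exchanging $c$ and $d$, an admissible set $M$ with this graph is of one of the following kinds.
\begin{itemize}
\item[(a)] Both $abc$ and $abd$ are free (328 possibilities).
\item[(b)] $M=\{[cd|ab],[ab|c],[ab|d]\}$.
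\item[(c)] $M=\{[cd|ab],[ab|c],[ac|d]\}$ or $M=\{[cd|ab],[ab|c],[bc|d]\}$.
\item[(d)] $M=\{[cd|ab],[ab|c]\}\cup O'$, where $O'\subseteq O$ restricts to patterns on $acd$ and $bcd$ and is closed under (B:1)--(B:4) and their images under $a\leftrightarrow b$ (64 possibilities).
\end{itemize}
In all there are $328+1+2\cdot(2+64)=461$ possibilities.
\end{proposition}
\begin{proof}
In case (a), $M$ is given by the status of $[ab]$ and two patterns, on $acd$ and $bcd$, which agree on $[cd]$. There are $2\cdot(8^2+10^2)=328$ choices.

Let $[ab|c],[ab|d]\in M$. The two Markov patterns exclude $[ac]$, $[bc]$, $[ad]$ and $[bd]$. Then (B:9) excludes $[ac|d]$ and its three symmetric images, and (B:13) excludes $[ab]$. Hence (B:11) and (B:12) exclude $[cd|a]$, $[cd|b]$ and $[cd]$. This is case (b).

Now let $[ab|c]\in M$ and $[ab|d]\notin M$, so that $[ac],[bc]\notin M$. If $[ac|d]\in M$, it is the whole pattern on $acd$. Then (B:5)--(B:8) and (B:10) exclude every further statement, which gives (c). The same argument applies to $[bc|d]$.

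Otherwise we are in case (d). If $[cd]\in M$, the pattern on $acd$ is one of
$$
\{[cd]\},\quad \{[cd],[ad]\},\quad \{[cd],[cd|a]\},\quad d\ci ac,
$$
and similarly on $bcd$. Here (B:1)--(B:4) hold automatically, and we get $2\cdot4^2=32$ sets. If $[cd]\notin M$, the pattern on $acd$ is one of
$$
\emptyset,\quad \{[ad]\},\quad \{[cd|a]\},\quad \{[ad|c]\},\quad \{[ad|c],[ad]\},
$$
and similarly on $bcd$. Without $[ab]$, the rules (B:1) and (B:2) remove $1+4$ of the 25 pairs. With $[ab]$, the rule (B:3) leaves $4^2$ pairs. Of these, (B:1) removes one and (B:4) removes three, including the pair forbidden by (B:2). The total is $32+20+12=64$.
\end{proof}

\subsection{Overview: proof of the characterization}
\begin{proof}
We prove Theorem~\ref{thm.main}. The implication (iii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(ii) follows from Lemma~\ref{lem.graphoid} and Theorem~\ref{thm.rules}. Every admissible set is among the possibilities listed in Propositions~\ref{prop.complete}--\ref{prop.diamond}. Appendix~\ref{app.constr} realizes each of these by a positive random vector with finite sample spaces. This gives (ii)$\Rightarrow$(iii) and the following table, whose last column is computed in Appendix~\ref{app.types}.
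\begin{center}
\begin{tabular}{lrr}
graph & CI structures & types\\ \hline
disconnected & $66$ & 9\\
star & $4\cdot18=72$ & 8\\
path & $12\cdot5=60$ & 4\\
triangle with a pendant edge & $12\cdot38=456$ & 25\\
four-cycle & $3\cdot23=69$ & 9\\
diamond & $6\cdot461=2\,766$ & 156\\
complete & $1\,656$ & 120\\ \hline
total & $5\,145$ & 331
\end{tabular}
\end{center}
\end{proof}

\begin{remark}\rm\label{rem.binary}
The set $\{[ab|c],[ab|d],[ac|d],[bc|d]\}$ is among those listed in Proposition~\ref{prop.complete}. For positive binary or regular Gaussian variables, these statements give $\varrho_{ab}=\varrho_{ab}\,\varrho_{cd}^2$ for the correlation coefficients, and so they imply $[ab]$. This structure is therefore not an intersection of positive binary or regular Gaussian structures.
\end{remark}

\begin{remark}\rm
Four types of meet-irreducible discrete CI structures violate the Ingleton inequality \cite[Examples~1--4]{Stu21}. All four are graphoids. The first two fall under Proposition~\ref{prop.diamond}(a) and have positive representations. The other two violate (B:5) and (B:11), respectively, and so have none.
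\end{remark}

\section{Conclusions}
For four variables with a strictly positive density, the graphoid axiom and the 26 implications of Theorem~\ref{thm.rules} are a complete set of CI properties. Every CI implication over four variables which fails for some positive density already fails for a positive table of probabilities. We did not try to keep these tables small.

\begin{open}\rm
What is the least $k$ such that all 5\,145 structures have positive representations in which each variable takes at most $k$ values?
\end{open}

Remark~\ref{rem.binary} shows that $k\geq3$.

\appendix

\section{Appendix: proofs of implications}\label{app.proofs}
Throughout, $\xi$ is a positive random vector. Integrals of non-negative functions are interchanged freely by Tonelli's theorem.

\subsection{Three auxiliary facts}
The first fact is the Cauchy--Schwarz inequality with its equality case.

\begin{lemma}\rm\label{lem.cs}
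A positive function $f$ on a probability space satisfies $\int f\cdot\int(1/f)\geq1$, with equality only if $f$ is constant almost everywhere. In particular, $\int_i(1/r_{ij})=1$ implies $[ij]$.
\end{lemma}

For finite sample spaces the second fact follows from the uniqueness of a table with given two-way margins and no three-factor interaction \cite{Bir63}. Mat\'{u}\v{s} \cite{Mat95} used uniqueness principles of this kind to prove CI implications.

\begin{lemma}\rm\label{lem.nothree}
Let a positive random vector over $ijk$ have density $f_{ij}\,f_{ik}\,f_{jk}$, where each factor is a positive function of the indicated coordinates. Then $[ij]$ and $[ik]$ imply $i\ci jk$.
\end{lemma}
\begin{proof}
Fix two values of the $i$-th coordinate, and let $s,s'$ be the corresponding sections of $r_{ijk}$. For almost all pairs of values, $s$ and $s'$ are probability densities over $jk$ with the same one-dimensional marginals. Moreover $s'/s=u/v$, where $u$ is a positive function of $j$ and $v$ is a positive function of $k$. Equality of the marginals gives
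$$
\int_j\int_k(\arctan u-\arctan v)\,(s'-s)=0.
$$
The integrand is non-negative and vanishes only where $s=s'$. Hence $r_{ijk}$ does not depend on the $i$-th coordinate.
\end{proof}

The third fact replaces the non-negativity of conditional mutual information. Put $\rho[ij|K]=r_{iK}\,r_{jK}/(r_{ijK}\,r_K)$, so that $[ij|K]$ means $\rho[ij|K]=1$.

\begin{lemma}\rm\label{lem.ratio}
If a product of several ratios $\rho[ij|K]$ equals 1, then each of them equals 1.
\end{lemma}
\begin{proof}
Each ratio has expectation 1 under the distribution of $\xi$, and so has their arithmetic mean. That mean is at least the geometric mean, which is 1. Hence the two means coincide, and all the ratios equal 1.
\end{proof}

We apply this to three identities, which are verified by substituting the definition. They are multiplicative forms of the entropy identities behind (E:5), (E:4) and (E:3) in \cite{Stu21}:
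\begin{align}
\rho[cd|ab]\,\rho[ab|c]\,\rho[ac|d]\,\rho[bd]&=\rho[ab]\,\rho[cd|a]\,\rho[bd|c]\,\rho[ac|bd],\label{eq.r1}\\
\rho[cd|ab]\,\rho[ab|c]\,\rho[ab|d]\,\rho[cd]&=\rho[ab]\,\rho[cd|a]\,\rho[cd|b]\,\rho[ab|cd],\label{eq.r2}\\
\rho[cd|ab]\,\rho[ab|cd]\,\rho[ad]\,\rho[bc]&=\rho[ab]\,\rho[cd]\,\rho[ad|bc]\,\rho[bc|ad].\label{eq.r3}
\end{align}

\subsection{The first group}
Let ${\cal H}_i$ be the space of functions in $L^2(\mu_i)$ with mean zero. Let $F_{ij}:{\cal H}_j\to{\cal H}_i$ send $f$ to the conditional expectation of $f(\xi_j)$ given $\xi_i$. Then $F_{ji}=F_{ij}^*$, the statement $[ij]$ means $F_{ij}=0$, and $[ij|k]$ implies $F_{ij}=F_{ik}F_{kj}$. Also
\begin{equation}
\|F_{ij}f\|<\|f\|\qquad\mbox{for }f\neq0.\label{eq.strict}
\end{equation}
Indeed, equality would make $f(\xi_j)$ almost surely a function of $\xi_i$, and positivity would then make $f$ constant.

The premises of (A:1) give
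$$
F_{ba}=F_{bc}F_{ca}=F_{bc}F_{cd}F_{da}=F_{bc}F_{cd}F_{db}F_{ba},
$$
and those of (A:3) give
$$
F_{ba}=F_{bc}F_{cd}F_{da}=F_{bc}F_{cb}F_{bd}F_{da}=F_{bc}F_{cb}F_{ba}.
$$
In both cases \eqref{eq.strict} forces $F_{ba}=0$.

The premises of (A:2) give
$$
F_{ab}=F_{ac}F_{cd}F_{db}=F_{ac}F_{ca}F_{ad}F_{db}=S\,F_{ab}\,T,
$$
where $S=F_{ac}F_{ca}$ and $T=F_{bd}F_{db}$. Iterating, $\|F_{ab}f\|\leq\|T^nf\|$ for all $n$. The operator $T$ is self-adjoint with $0\leq T\leq I$, and by \eqref{eq.strict} it does not have eigenvalue 1. The spectral theorem gives $T^nf\to0$, so $F_{ab}=0$.

In (A:4) we have $F_{ca}F_{ad}=F_{cd}=0$. Hence $F_{ab}^*F_{ab}=F_{bc}F_{ca}F_{ad}F_{db}=0$.

In (A:5) and (A:6) we have $F_{ad}=F_{ac}F_{cb}F_{bd}$. In (A:5) moreover $F_{da}F_{ac}=0$, so $F_{ad}^*F_{ad}=0$. In (A:6) moreover $F_{cb}F_{bd}=0$, so $F_{ad}=0$.

\subsection{The second group}
Assume $[cd|ab]$ and $[ab|c]$. Introduce the conditional densities of $d$,
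$$
\varphi=r_{abd}/r_{ab},\qquad \psi=r_{acd}/r_{ac},\qquad \chi=r_{bcd}/r_{bc}.
$$
Then $r=r_{ac}\,r_{bc}\,\varphi$, and therefore
\begin{equation}
\psi=\int_b r_{bc}\,\varphi,\qquad \chi=\int_a r_{ac}\,\varphi.\label{eq.psi}
\end{equation}
These equations hold almost everywhere for the product measure, so we may integrate them over $c$ or over $a$. Writing $w=\int_a\varphi$, a function of $bd$, we obtain
\begin{align}
\int_c\psi&=\int_b\varphi,\label{eq.v1}\\
\int_c\chi&=w,\label{eq.v2}\\
\int_a\psi&=\int_b r_{bc}\,w.\label{eq.v3}
\end{align}
Identities obtained by such reweighting are familiar in causal inference as Verma constraints \cite{VP90}. The two sides of \eqref{eq.v3} simplify as follows; the fourth and fifth rows use \eqref{eq.v2}.
$$
\begin{array}{lll}
\mbox{if }[cd|a]: & \psi=r_{ad}, & \mbox{the left side is }1;\\
\mbox{if }[ad|c]: & \psi=r_{cd}, & \mbox{the left side is }r_{cd};\\
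\mbox{if }[ac|d]: & \psi=r_{ad}\,r_{cd}/r_{ac}, & \mbox{the left side is }r_{cd}\int_a(r_{ad}/r_{ac});\\[1ex]
\mbox{if }[cd|b]: & \chi=r_{bd},\ w=r_{bd}, & \mbox{the right side is }r_{cd};\\
\mbox{if }[bd|c]: & \chi=r_{cd},\ w=1, & \mbox{the right side is }1;\\
\mbox{if }[ab]\mbox{ and }[bd]: & \varphi=r_{abd},\ w=1, & \mbox{the right side is }1.
\end{array}
$$
Each of (B:1), (B:2) and (B:4) now reads $r_{cd}=1$. Under the premises of (B:3), equation \eqref{eq.v1} reads $1=r_{ad}$.

In (B:5) we get $\int_a(r_{ad}/r_{ac})=1$. Integration over $d$ gives $\int_a(1/r_{ac})=1$, and Lemma~\ref{lem.cs} gives $[ac]$.

In (B:6) we get $\int_a(r_{ad}/r_{ac})=1/r_{cd}$. Apply Lemma~\ref{lem.cs} to the probability measure with density $r_{ad}$ with respect to $\mu_a$. It gives $\int_a r_{ad}\,r_{ac}\geq r_{cd}$. Both sides have integral 1 over $cd$, so equality holds. Hence $r_{ac}$ does not depend on $a$, which is $[ac]$.

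In (B:7), equation \eqref{eq.v1} reads $r_{ad}\int_c(r_{cd}/r_{ac})=r_{ad}$. Cancel $r_{ad}$, integrate over $d$, and apply Lemma~\ref{lem.cs}. In (B:8), identity \eqref{eq.r1} and Lemma~\ref{lem.ratio} give $[ab]$, so (B:7) applies.

For (B:9) and (B:10) fix the value of $d$. The conditional density $r_{ac}\,r_{bc}\,\varphi$ over $abc$ has the form required in Lemma~\ref{lem.nothree}. We obtain $a\ci bc\,|\,d$ or $c\ci ab\,|\,d$, respectively, and so $[ac|bd]$ in both cases. By (G), this and $[cd|ab]$ give $[ac|b]$, which with $[ab|c]$ gives $[ac]$.

Finally assume $[ab|d]$, so that $\varphi=r_{ad}\,r_{bd}/r_{ab}$. In (B:11) we have $w=r_{bd}$, that is, $\int_a(r_{ad}/r_{ab})=1$. Integration over $d$ and Lemma~\ref{lem.cs} give $[ab]$. The implication (B:12) follows from \eqref{eq.r2} and Lemma~\ref{lem.ratio}. In (B:13) we have $r=(r_{ac}\,r_{ad})(r_{bc}\,r_{bd})$, which gives $[ab|cd]$.

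\subsection{The third group}
Assume $[cd|ab]$ and $[ab|cd]$. Here letters in parentheses denote values of the coordinates. By $[ab|cd]$, for almost every fixed $a',b'$,
$$
r(a,b,c,d)=\frac{r(a,b',c,d)\,r(a',b,c,d)}{r(a',b',c,d)}.
$$
By $[cd|ab]$, each term on the right is the product of a factor not involving $c$ and a factor not involving $d$. This yields the Hammersley--Clifford factorization
$$
r=f_{ac}\,f_{bc}\,f_{ad}\,f_{bd}
$$
with positive factors. Put $g=\int_d f_{ad}f_{bd}$ and $g'=\int_c f_{ac}f_{bc}$. Then
$$
r_{abc}=f_{ac}\,f_{bc}\,g,\qquad r_{abd}=f_{ad}\,f_{bd}\,g',\qquad r_{ab}=g\,g'.
$$
Thus $[ab|c]$, $[ab|d]$ and $[ab]$ say, respectively, that $g$, $g'$ and $gg'$ are products of a function of $a$ and a function of $b$. Any two of these imply the third, which proves (C:1) and (C:2).

Now assume $[ab|c]$. Moving the two factors of $g$ from $f_{ad},f_{bd}$ to $f_{ac},f_{bc}$, we may suppose $g=1$. Then $\varphi=r/r_{abc}=f_{ad}f_{bd}$. By \eqref{eq.psi},
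$$
\psi=f(a,d)\,h(c,d),\qquad\mbox{where }f=f_{ad}\mbox{ and }h=\int_b r_{bc}\,f_{bd}.
$$
If $[cd]$ holds then $\int_a r_{ac}\,\psi=1$, that is, $1/h(c',d)=\int_a r_{ac}(a,c')\,f(a,d)$. Since $\int_d\psi=1$, we get for almost all pairs $c,c'$
$$
\int_d\frac{h(c,d)}{h(c',d)}=\int_a r_{ac}(a,c')\int_d f(a,d)\,h(c,d)=1.
$$
The same holds with $c$ and $c'$ exchanged, so Lemma~\ref{lem.cs} gives $h(c,d)=h(c',d)$. Hence $\psi$ does not depend on $c$, which is $[cd|a]$. This proves (C:3). Exchanging $a$ with $c$ and $f$ with $h$ in this argument proves (C:4).

Both $r_{acd}$ and $r_{abd}$ have the form required in Lemma~\ref{lem.nothree}, which gives (C:5) and (C:6). Finally, (C:7) follows from \eqref{eq.r3} and Lemma~\ref{lem.ratio}.

\section{Appendix: constructions of distributions}\label{app.constr}
We realize every possibility listed in Propositions~\ref{prop.complete}--\ref{prop.diamond}. All distributions below are positive and have finite sample spaces. Their CI structures are admissible by Theorem~\ref{thm.rules}, so those propositions apply to them.

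\subsection{The complete graph}\label{app.complete}
Let $M$ satisfy (a) and (b) of Proposition~\ref{prop.complete}. We first find matrices $F_{ij}=F_{ji}^\top$ of fixed sizes $m_i\times m_j$, depending on a small $t>0$ and tending to 0 with it, such that
\begin{equation}
F_{ij}=0\ \Leftrightarrow\ [ij]\in M,\qquad F_{ij}=F_{ik}F_{kj}\ \mbox{ whenever }[ij|k]\in M.\label{eq.system}
\end{equation}

{\em Case 1: $H$ is complete and the arrows form no cycle.} Use scalars. Give the value $t$ to the edges at which no triangle points, and compute the others from \eqref{eq.system}. No edge is pointed at twice. If a triangle $T$ uses a computed edge as a factor, that edge comes from a triangle with an arrow to $T$. So the recursion terminates.

{\em Case 2: $H$ is complete and there is a cycle.} The cycle has length 2, say $[ab|c],[ab|d]\in M$. By (b), and up to symmetry, the other statements of order 1 lie in one of three sets.
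\begin{itemize}
\item For $\{[cd|a],[cd|b]\}$ put $F_{ac}=F_{bc}=F_{ad}=F_{bd}=t$ and $F_{ab}=F_{cd}=t^2$.
\item For $\{[ac|d],[bd|c]\}$ put $F_{ij}=t^n$, where $n$ is the distance between $i$ and $j$ on the path $a,d,c,b$.
\item For $\{[ac|d],[bc|d]\}$ take $m_d=2$ and put
\begin{gather*}
F_{ad}=(t,\ t),\qquad F_{bd}=(t,\ t^3-t),\qquad F_{cd}=(t,\ 0),\\
F_{ac}=F_{bc}=t^2,\qquad F_{ab}=t^4.
\end{gather*}
\end{itemize}

{\em Case 3: the hypothesis of (a) holds.} Up to symmetry, the statements of order 1 are $[ab|c]$ and one of $[ab|d]$, $[ad|b]$. Put $F_{cd}=0$, $F_{ac}=F_{bc}=F_{bd}=t$ and $F_{ab}=t^2$. Put $F_{ad}=t$ or $F_{ad}=t^3$, respectively.

{\em Case 4: all remaining sets.} For each edge $ij$ of $H$ we give a scalar solution of the product equations which is non-zero at $ij$ and vanishes outside $H$. The direct sum of these solutions satisfies \eqref{eq.system}. If no triangle points at $ij$, let $F_{ij}=t$ be the only non-zero entry. If $ijk$ points at $ij$, let $F_{ik}=F_{jk}=t$ and $F_{ij}=t^2$ be the only non-zero entries. This could violate an equation only if a second triangle pointed at an edge of $ijk$, and that situation belongs to the previous cases.

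\smallskip
Now let the value of $i$ be a column vector $z_i\in\{-1,1\}^{m_i}$, and put $r_{ij}=1+z_i^\top F_{ij}z_j$. For a free triple put $r_{ijk}=r_{ij}+r_{ik}+r_{jk}-2$. For any other triple choose a statement $[ij|k]\in M$ and put $r_{ijk}=r_{ik}\,r_{jk}$. By \eqref{eq.system}, each $r_{ijk}$ has the marginals $r_{ij}$, $r_{ik}$ and $r_{jk}$. Hence
$$
r=\sum_{|T|=3}r_T-\sum_{|T|=2}r_T+3
$$
has all the prescribed marginals, and it is positive for small $t$. It has the required statements of order 0, and therefore the required patterns on all non-free triples. Its product with $\pi_N$ and with $\pi_T$ for all free triples $T$ induces exactly $M$.

Two consequences are used below. First, $M$ is realized on fixed sample spaces, with uniform one-dimensional marginals, by densities arbitrarily close to 1. Second, (a) and (b) hold whenever at most two triples are non-free. In particular, all 18 patterns on a triple are realized.

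\subsection{Disconnected graphs and graphs with a leaf}
For a disconnected graph, realize the components independently of each other.

Let $\alpha,\beta$ be as in Proposition~\ref{prop.leaf}(b), and let $p$ be a distribution over $abd$ with pattern $\beta$. Let $Q$ be the stochastic matrix which keeps a value with probability $1-\varepsilon$ and otherwise replaces it by a uniformly chosen one. Its entries are positive, and $Q^{-1}$ tends to the identity as $\varepsilon\to0$. So for small $\varepsilon$, applying $Q^{-1}$ to some coordinates of $p$ gives a positive distribution $q$.

For the star, apply $Q^{-1}$ to all three coordinates. Let $\xi_c$ be a triple with distribution $q$, and generate $\xi_a,\xi_b,\xi_d$ independently from its three components by $Q$. Then take the product with $\pi_{ac}$, $\pi_{bc}$ and $\pi_{cd}$.

For the other graphs, apply $Q^{-1}$ to the coordinate $d$ only and form the distribution $q(a,b,c)\,Q(c,d)$. It satisfies $d\ci ab\,|\,c$ and has pattern $\beta$ on $abd$. Since $Q$ is invertible, the four implications in Proposition~\ref{prop.leaf}(b) are equivalences for it. So its pattern on $abc$ contains $\alpha$. Take the product with $\pi_{cd}$ and with the following distributions.
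\begin{itemize}
\item If $\alpha$ is free, use $\pi_{abc}$, and $\pi_{ic}$ for each $i\in ab$ with $[ic]\notin\alpha$.
\item If $[ac|b]\in\alpha$, use $\pi_{bc}$, and also the chain $a$--$b$--$c$ if $[ac]\notin\alpha$. The case $[bc|a]\in\alpha$ is symmetric.
\end{itemize}
Each factor satisfies $d\ci ab\,|\,c$ and all statements of $\alpha$ and $\beta$. The product has the required graph and the patterns $\alpha$ and $\beta$.

\subsection{The four-cycle}
First let each variable be a single sign, with density proportional to
$$
(1+t_1x_{ac})(1+t_2x_{bc})(1+t_3x_{bd})(1+t_4x_{ad}),\qquad 0<|t_n|<1.
$$
The graph is the four-cycle and all means are zero. The covariance of two variables is a positive multiple of the sum of the products of the $t_n$ along the two arcs joining them. For $(t_1,t_2,t_3,t_4)$ take
$$
(t,t,t,-t^3),\qquad (t,t,t,t),\qquad (t,t^2,t^2,-t),\qquad (t,t,t,-t).
$$
The first choice gives $[ad]$, the second no statement of order 0, the third $[ab]$ but not $[cd]$, and the fourth both $[ab]$ and $[cd]$.

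The statement $[ab|c]$ holds if and only if the average over $d$ of the two factors containing $d$ is a product of a function of $a$ and a function of $b$. That average is $1+t_3t_4x_{ab}$, so $[ab|c]$ fails, and so do the other statements of order 1. Up to symmetry, we have obtained all sets in (a) and (b) of Proposition~\ref{prop.cycle}.

Next let $d$ be a pair of signs, one for each of its two factors. The average becomes 1, and $[ab|c]$ holds. The same choice is available independently at each of the four vertices. This gives all 15 sets in (c).

\subsection{The diamond}
We follow the cases of Proposition~\ref{prop.diamond}.

{\em Case (a).} The set $M\setminus\{[cd|ab]\}$ has at most two non-free triples. By Appendix~\ref{app.complete} it is realized by densities $r$ arbitrarily close to 1. The function
$$
e=\frac r{r_{ab}}-\frac{r_{abc}}{r_{ab}}\cdot\frac{r_{abd}}{r_{ab}}
$$
satisfies $\int_c e=\int_d e=0$. Let $u_1,\dots,u_m$ be an orthonormal basis of the functions of $c$ with mean zero. Then $e=\sum_n u_nv_n$, where the $v_n$ are functions of $abd$ with $\int_d v_n=0$. They tend to 0 as $r\to1$.

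Draw $(\xi_a,\xi_b)$ with density $r_{ab}$. Independently of them and of each other, draw uniform sign vectors $\sigma,\tau\in\{-1,1\}^m$. Given all these, draw $\xi_c$ and $\xi_d$ independently with the densities
$$
\frac{r_{abc}}{r_{ab}}+\varepsilon\sum_n\sigma_n\tau_n\,u_n\qquad\mbox{and}\qquad
\frac{r_{abd}}{r_{ab}}+\frac1\varepsilon\sum_n\sigma_n\tau_n\,v_n.
$$
Both are positive if we first take $\varepsilon$ small and then $r$ close enough to 1. The vector with components $(\xi_a,\sigma)$, $(\xi_b,\tau)$, $\xi_c$, $\xi_d$ is then positive and satisfies $[cd|ab]$.

Averaging the product of the two densities over $\tau$ gives $r/r_{ab}$ for every $\sigma$, and the same holds with $\sigma$ and $\tau$ exchanged. So $(\xi_a,\xi_b,\xi_c,\xi_d)$ has density $r$, and each of $\sigma$ and $\tau$ is independent of it. Hence the new vector has the required patterns on $acd$ and $bcd$ and the required status of $[ab]$. Its product with $\pi_{abc}$ and $\pi_{abd}$ induces $M$.

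{\em Cases (b) and (c).} Use Example~\ref{ex.4} for (b). For (c) use the product of Example~\ref{ex.3} with $\pi_{abd}$, and its image under $a\leftrightarrow b$. These distributions have the diamond as their graph and satisfy the three listed statements. By Proposition~\ref{prop.diamond} they satisfy no others.

{\em Case (d).} It suffices to find, for each statement outside $M$, a distribution which satisfies $M$ and violates that statement. Their product then induces $M$. The distributions $\pi_{ac}$, $\pi_{bc}$ and $\pi_{abd}$ serve for the 14 statements outside $O\cup\{[cd|ab],[ab|c]\}$. For the statements in $O$ we use the following table and its image under $a\leftrightarrow b$. Every entry satisfies $[cd|ab]$ and $[ab|c]$.
\begin{center}
\begin{tabular}{llll}
& distribution & satisfies & violates\\ \hline
I & chain $a$--$c$--$b$ & the rest of $O$ & $[ab]$\\
II & $(1+\frac12x_{bc})(1+\frac12x_{abd})$ & the rest of $O$ & $[cd|a],[ad|c]$\\
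III & $\pi_{ad}$ & the rest of $O$ & $[ad],[ad|c]$\\
IV & Example~\ref{ex.2} & $[ab],[ad],[bd]$ & $[cd]$\\
V & chain $c$--$b$--$d$ & $[ab],[ad],[ad|c],[cd|b]$ & $[cd]$\\
VI & Example~\ref{ex.1}, $s=0$ & $[ad],[ad|c],[bd]$ & $[cd]$\\
VII & chain $a$--$c$--$b$--$d$ & $[ad|c],[cd|b]$ & $[ad]$\\
VIII & Example~\ref{ex.1}, $s=1$ & $[ad|c],[bd]$ & $[ad]$
\end{tabular}
\end{center}
For II, note that $r_{abc}=r_{bcd}=1+\frac12x_{bc}$ and $r_{acd}=1+\frac14x_{acd}$. Up to $a\leftrightarrow b$, the missing statement is one of the following.
\begin{itemize}
\item $[ab]$. Use I.
\item $[cd]$. If $acd$ and $bcd$ are both free, use IV. If $[cd|b]\in M$, then (B:1) shows that V serves, and the case $[cd|a]\in M$ is symmetric. Otherwise we may assume $[ad|c]\in M$, and $bcd$ is free by (B:2). If $[bd]\notin M$, use V. If $[bd]\in M$, then $[ab]\notin M$ by (B:4), and VI serves.
\item $[ad]$. If $[ad|c]\notin M$, use III. Otherwise the pattern on $acd$ is $\{[ad|c]\}$. Then (B:2) and (B:3) exclude $[bd|c]$ and $[ab]$. The pattern on $bcd$ is empty, $\{[cd|b]\}$ or $\{[bd]\}$, so VII or VIII serves.
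\item $[cd|a]$ or $[ad|c]$. If both are missing, use II. If only $[ad|c]$ is missing, then $[ad]\notin M$ by (G), and III serves. If only $[cd|a]$ is missing, then $[cd]\notin M$ by (G). The distribution chosen for $[cd]$ satisfies $[ad|c]$, so by (G) it also violates $[cd|a]$.
\end{itemize}

\section{Appendix: numbers of permutational types}\label{app.types}
For each graph we count the orbits of its automorphism group, using Burnside's lemma where fixed points are quoted.

\begin{itemize}
\item The 18 patterns form 8 types, of which 6 are not split. This gives $3+6=9$ types for disconnected graphs and 8 for the star.
\item The reflection of the path fixes 3 of its 5 sets, giving 4 types. The reflection of the triangle with a pendant edge fixes 12 of its 38 sets, giving 25 types.
\item For the four-cycle, the three cases of Proposition~\ref{prop.cycle} give $1+3+5=9$ types.
\item In Proposition~\ref{prop.diamond}(a), the exchanges $a\leftrightarrow b$, $c\leftrightarrow d$ and their product fix 36, 64 and 36 of the 328 sets, giving 116 types. Of the 66 sets in (c) and (d), the exchange $a\leftrightarrow b$ fixes 12, giving 39 types. With (b), the diamond has 156 types.
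\item For the complete graph we distinguish the graphs $H$. The triangle-free ones are the empty graph, one edge, two disjoint edges, the paths with two and three edges, the star and the four-cycle. They give $5+9+6+12+10+8+6=56$ types. A triangle with an isolated vertex gives 10 types, and a triangle with a pendant edge gives 20. The diamond gives $(49+7+13+7)/4=19$. For complete $H$, the arrows form a rooted forest (9 types), or have one cycle of length 2 (5 types), or two such cycles (1 type). The sum is $56+10+20+19+15=120$.
\end{itemize}

\end{document}
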